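\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}

\title{Strong Domination of Cyclic Amalgams by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In answer to a question of Conlon and Lee, Chen showed that a cyclic amalgam of copies of $K_{2,m}$ is strongly dominating exactly when $m$ is even, and that it is not seminorming for even $m\ge4$. We give a short proof in which the domination inequality comes from Cauchy--Schwarz alone. For a fixed kernel, we take a subgraph of largest normalized density and enlarge it by reflections until it is the whole graph. No operator theory or interpolation is needed. The same argument determines the strongly dominating cyclic amalgams of $K_{s,m}$ for all $s\ge2$ and $m\ge3$.
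\end{abstract}

\section{Introduction}

A \emph{kernel} is a bounded measurable function $W:[0,1]^2\to\mathbb R$. The density and the normalized density of a graph $H$ in a symmetric kernel $W$ are
\[
 t_H(W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\,d\mathbf x,
 \qquad
 p_H(W)=|t_H(W)|^{1/e(H)}.
\]
The graph $H$ is \emph{strongly dominating} if $p_F(W)\le p_H(W)$ whenever $W$ is a symmetric kernel and $F\subseteq H$ has at least one edge. Kernels may change sign. Seminorming graphs and even paths have this property, and Conlon and Lee \cite[Section~6]{CLDomination} asked for other examples.

Chen \cite{Chen} obtained such examples by gluing complete bipartite graphs around a cycle. Let $m,q\ge2$, and read indices modulo $q$. Take \emph{roots} $r_1,\ldots,r_q$ and, for each $i$, two \emph{centres} $a_i,b_i$ and a set $Z_i$ of $m-2$ \emph{private vertices}. The \emph{block} $B_i\cong K_{2,m}$ joins both $a_i$ and $b_i$ to every vertex of $\{r_i,r_{i+1}\}\cup Z_i$. The union of the blocks is the \emph{cyclic amalgam} $C_q(\mathcal B_m)$, where $\mathcal B_m$ denotes a block with its two roots; see Figure~\ref{fig:amalgam}. Put $N_{t,q}=C_q(\mathcal B_{2t})$. Our purpose is to give an elementary proof of Chen's main result.

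\begin{theorem}[Parity theorem {\cite[Theorem~1.2]{Chen}}]\label{thm:main}
Let $m,q\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graph $C_q(\mathcal B_m)$ is strongly dominating precisely when $m$ is even.
\item Distinct pairs $(t,q)$ with $t,q\ge2$ give non-isomorphic graphs $N_{t,q}$. Each of them is $2$-connected, is not a path, and is neither seminorming nor norming.
\item The graph $N_{1,q}$ is a reflection graph and is norming.
\end{enumerate}
\end{theorem}

The difficulty lies in the even case of (i). The only earlier proof we know is in \cite[Sections~3 and~4]{Chen}. It bounds the Schatten norms of a transfer operator for every subgraph of a block. The subgraphs are sorted into several types, which are treated with Finner's inequality, complex interpolation, Schur products and comparisons between operator order and pointwise order.

We avoid estimating each subgraph by considering only one that maximizes $p_F(W)$. By Cauchy--Schwarz, a maximizer remains a maximizer when one half of it is replaced by the mirror image of the other, non-empty, half. If the maximizer contains a path from a root through a centre to a private vertex, repeated doubling turns it into the whole amalgam. If it does not, Cauchy--Schwarz produces a maximizer that fits inside one block, where a reflection and a relabelling create such a path.

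The method has two sources. Folding along graph involutions is due to Conlon and Lee \cite[Section~3]{CLReflection}, who also observed that it applies to signed kernels when the fixed vertices form an independent set. Their combination of folding with relocation of subgraphs \cite[Section~3]{CLDomination}, developed there for non-negative kernels, is the closest precedent for our argument. Following a maximizer, in place of an infinite iteration of inequalities, is the device used for the chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. What we add is a sequence of folds and a relocation that work for these amalgams with signed kernels. The idea of halving the private vertices, and the witness for odd $m$, come from \cite{Chen}. No result of these papers is assumed in the proof of Theorem~\ref{thm:main}.

The proof extends with little change to wider blocks. Define $C_q(\mathcal B_{s,m})$ as above, but with $s$ centres in each block.

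\begin{theorem}[Wider blocks]\label{thm:wide}
Let $s,q\ge2$ and $m\ge3$. Then $C_q(\mathcal B_{s,m})$ is strongly dominating if and only if $s$ and $m$ are even and $m\ge2s$.
\end{theorem}

Section~\ref{sec:prelim} records the two forms of Cauchy--Schwarz that we use, and Section~\ref{sec:parity} proves Theorem~\ref{thm:main}(i). Parts (ii) and (iii) are checked directly in Section~\ref{sec:structure}. Section~\ref{sec:wide} proves Theorem~\ref{thm:wide}. Appendix~\ref{app:schatten}, on which nothing else depends, recovers Chen's operator inequalities from Theorem~\ref{thm:main}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\draw[dashed,gray] (0,3.1)--(0,-2.6);
\foreach \c in {90,-30,210}{
  \foreach \y in {2.5,1.1}{
    \draw[thick] (\c+60:2)--(\c:\y)--(\c-60:2);
    \draw (\c+20:1.65)--(\c:\y)--(\c-20:1.65);
  }
}
\foreach \c in {90,-30,210}{
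  \fill (\c+60:2) circle (2.6pt);
  \fill (\c+20:1.65) circle (1.6pt);
  \fill (\c-20:1.65) circle (1.6pt);
  \draw[fill=white] (\c:2.5) circle (2.6pt);
  \draw[fill=white] (\c:1.1) circle (2.6pt);
}
\node at (150:2.4) {$r_1$};
\node at (30:2.4) {$r_2$};
\node at (0.35,-2.3) {$r_3$};
\node at (0.35,2.72) {$a_1$};
\node at (0.3,0.78) {$b_1$};
\end{tikzpicture}
\caption{The graph $C_3(\mathcal B_4)$. Centres are white and edges at roots are thick. The dashed line is the axis of a mirror.}
\label{fig:amalgam}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

We identify a subgraph with its edge set, so $t_\varnothing(W)=1$. Densities multiply over vertex-disjoint unions, and $p_H(cW)=|c|p_H(W)$.

If $H$ has a fixed bipartition, orienting its edges from the first class to the second defines $t_H(W)$ for non-symmetric kernels as well. In an amalgam, the centres form the first class. As in \cite{Chen}, $H$ is \emph{seminorming} or \emph{norming} if $p_H$ is, respectively, a seminorm or a norm on the space of all kernels modulo equality almost everywhere.

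For $F\subseteq H$ and kernels $U,V$, let $t_F(U,V)$ be the density of $H$ with $U$ placed on the edges of $F$ and $V$ on the other edges. Thus $t_F(W)=t_F(W,1)$. A general $V$ is needed only for Theorem~\ref{thm:main}(iii).

\begin{definition}[Mirrors and folds]
A \emph{mirror} of a bipartite graph $H$ consists of an involutive automorphism $\phi$ preserving both classes and a partition $E(H)=L\sqcup\phi(L)$ into two \emph{sides}, such that $\phi$ fixes every vertex meeting both sides. The two \emph{folds} of $F\subseteq H$ are
\[
 F^+=(F\cap L)\cup\phi(F\cap L),
 \qquad
 F^-=(F\setminus L)\cup\phi(F\setminus L).
\]
We say that $F^+$ \emph{keeps} the side $L$, and that $F^-$ keeps the other side.
\end{definition}

\begin{lemma}[Folds preserve maximizers]\label{lem:fold}
If $F$ maximizes $|t_F(U,V)|$ among all subgraphs of $H$, then so does every fold of $F$.
\end{lemma}

\begin{proof}
Hold the variables at the fixed vertices of $\phi$ constant. The factors of the integrand coming from the two sides have no other variable in common. Integrating out the other variables therefore gives two functions $g,h$ with
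\[
 t_F(U,V)=\int gh,\qquad t_{F^+}(U,V)=\int g^2,\qquad t_{F^-}(U,V)=\int h^2.
\]
Let $M=|\int gh|$. Both $\int g^2$ and $\int h^2$ are at most $M$ by maximality, and their product is at least $M^2$ by Cauchy--Schwarz. Hence both equal $M$.
\end{proof}

\begin{lemma}[Cauchy--Schwarz around a cycle]\label{lem:cycle}
For $q\ge2$ and kernels $f_1,\ldots,f_q$,
\[
 \left|\int\prod_{i=1}^qf_i(x_i,x_{i+1})\,d\mathbf x\right|\le\prod_{i=1}^q\|f_i\|_2,
 \qquad x_{q+1}=x_1.
\]
\end{lemma}

\begin{proof}
For $q=2$ this is Cauchy--Schwarz. For $q>2$, integrate out $x_2$ and use induction: the kernel $\int f_1(x,z)f_2(z,y)\,dz$ has $L^2$-norm at most $\|f_1\|_2\|f_2\|_2$, by Cauchy--Schwarz in $z$.
\end{proof}

\section{Complete-bipartite amalgams}\label{sec:parity}

Let $H=C_q(\mathcal B_m)$. Every edge joins a centre to a root or to a private vertex, and we call it a \emph{root edge} or a \emph{private edge} accordingly. Until Section~\ref{sec:odd}, $m=2t$ is even.

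\subsection{Mirrors and doubling}

We use two kinds of mirror. The \emph{centre mirror} exchanges $a_i$ and $b_i$ for all $i$ simultaneously and fixes every other vertex. One side consists of the edges at the vertices $a_i$, and the other of the edges at the vertices $b_i$.

For the second kind, place
\[
 r_1,\ \{a_1,b_1\},\ r_2,\ \{a_2,b_2\},\ \ldots,\ r_q,\ \{a_q,b_q\}
\]
at the corners of a regular $2q$-gon. Split each $Z_i$ \emph{in any way} into two sets of size $t-1$, and space these sets evenly along the two polygon segments at the corner $\{a_i,b_i\}$. Reflection in the axis through two opposite corners induces an automorphism of $H$, taking $a$'s to $a$'s and $b$'s to $b$'s. Every edge of $H$ runs along a segment, and so lies on one side of the axis. A vertex meeting both sides lies on the axis and is fixed. Thus each such axis gives a mirror, for every $q\ge2$ and every choice of the splits.

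For $m\ge4$, call $F\subseteq H$ \emph{seeded} if some centre meets both a root edge and a private edge of $F$. For $m=2$, call every non-empty $F$ seeded.

\begin{lemma}[Doubling]\label{lem:doubling}
Every seeded subgraph can be turned into $H$ by a sequence of folds.
\end{lemma}

\begin{proof}
By symmetry, assume that the subgraph contains $a_1r_1$ and joins $a_1$ to $k$ private vertices, where $k\ge1$ unless $m=2$. Split $Z_1$ so that $\min(k,t-1)$ of these vertices lie on the segment ending at $r_1$. Fold in the axis through $\{a_1,b_1\}$, keeping that segment. Now $a_1$ is joined to $r_1$, to $r_2$ and to $\min(2k,m-2)$ private vertices. Repeat until $a_1$ has degree $m$. A fold in the centre mirror then gives a subgraph containing $B_1$.

Suppose that the current subgraph contains $B_1,\ldots,B_j$, with $j<q$. Fold in the axis through $r_{j+1}$, keeping the side containing $B_j$. If $2j\ge q$, every edge on that side is present, and the result is $H$. Otherwise the result contains $B_1,\ldots,B_{2j}$, and we repeat.
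\end{proof}

\subsection{The even case}

\begin{theorem}[Even amalgams]\label{thm:even}
If $m$ is even, then $H$ is strongly dominating.
\end{theorem}

\begin{proof}
Fix a symmetric kernel $W$. We may assume that the largest value of $p_F(W)$ over non-empty $F\subseteq H$ is positive, and scale $W$ to make it $1$. Omitting $W$ from the notation, we have
\begin{equation}\label{eq:normalized}
 |t_F|\le1\qquad\text{for every graph $F$ isomorphic to a subgraph of $H$.}
\end{equation}
Call a non-empty subgraph \emph{tight} if equality holds. A tight subgraph $F$ exists, and we must show that $H$ is tight. By Lemmas~\ref{lem:fold} and~\ref{lem:doubling}, it suffices to find a tight seeded subgraph. So suppose that $F$ is not seeded. Then $m\ge4$, and no root edge of $F$ shares a vertex with a private edge of $F$.

\medskip
\noindent\emph{Step 1: a tight subgraph inside one block.}
Let $R_i$ and $Q_i$ be the sets of root edges and private edges of $F$ in $B_i$. Let $f_i(x,y)$ be the density of $R_i$ with $r_i,r_{i+1}$ fixed at $x,y$. Then $\|f_i\|_2^2=t_{D_i}$, where $D_i$ consists of two copies of $R_i$ glued at both roots. Lemma~\ref{lem:cycle} gives
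\[
 1=|t_F|
 =\left|\int\prod_{i=1}^qf_i(x_i,x_{i+1})\,d\mathbf x\right|\ \prod_{i=1}^q|t_{Q_i}|
 \le\prod_{i=1}^qt_{D_i}^{1/2}\,|t_{Q_i}|.
\]
Each $D_i$ joins two roots to at most four centres, so it embeds in $K_{2,4}\subseteq K_{2,m}$. Each $Q_i$ also embeds in $K_{2,m}$. By \eqref{eq:normalized}, every factor on the right is at most $1$, so all are equal to $1$. Some $D_i$ or $Q_i$ is non-empty, and a copy of it in $B_1$ is tight.

\medskip
\noindent\emph{Step 2: a tight seeded subgraph.}
Since $K_{2,m}$ is edge-transitive, we may choose this copy to contain $a_1r_1$. Fold it in the axis through $\{a_1,b_1\}$, keeping that edge. By Lemma~\ref{lem:fold}, the result is a tight subgraph of $B_1$, and it contains both $a_1r_1$ and $a_1r_2$. Exchanging $r_2$ with a vertex of $Z_1$ is an automorphism of $B_1$. It carries this subgraph to an isomorphic one, which is tight and seeded.
\end{proof}

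\subsection{The odd case}\label{sec:odd}

The following witness is that of \cite[Lemma~5.3]{Chen}.

\begin{lemma}[Odd degrees]\label{lem:odd}
A graph $G$ with a vertex of odd degree $d\ge3$ is not strongly dominating.
\end{lemma}

\begin{proof}
Let $f$ equal $-2$ on a set of measure $1/(2^d+1)$ and $1$ elsewhere. Then $\int f^d=0$ and $\int f>0$. For $W(x,y)=f(x)f(y)$ we get $t_G(W)=\prod_v\int f^{\deg v}=0$, whereas a single edge has density $(\int f)^2>0$.
\end{proof}

The centres of $H$ have degree $m$, so Theorem~\ref{thm:even} and Lemma~\ref{lem:odd} prove Theorem~\ref{thm:main}(i).

\section{Structure of the family and the norming boundary}\label{sec:structure}

\subsection{The non-seminorming members}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The graph $H=N_{t,q}$ has $v=(2t+1)q$ vertices and $e=4tq$ edges. These numbers determine $q=v-e/2$ and then $t$. Moreover, $H$ arises from the cycle $r_1a_1r_2a_2\cdots r_qa_q$ by adding the ears $r_ib_ir_{i+1}$ and then the ears $a_izb_i$ for $z\in Z_i$. Hence it is $2$-connected and is not a path.

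To refute the triangle inequality, take kernels of the form $W(x,y)=f(y)$. There are $q$ roots of degree $4$ and $(2t-2)q$ private vertices of degree $2$, so $p_H(W)$ equals
\[
 \nu(f)=\|f\|_4^{1/t}\,\|f\|_2^{1-1/t}.
\]
Let $g=\varepsilon^{-1/3}1_{[0,\varepsilon]}$ with $0<\varepsilon<1$. Then $\nu(1)=1$, and $\nu(g)=\varepsilon^{1/6-1/(4t)}\le1$ because $t\ge2$. However,
\[
 \nu(1+g)\ge\|g\|_4^{1/t}=\varepsilon^{-1/(12t)}>2
\]
for small $\varepsilon$. Thus $H$ is not seminorming, and so it is not norming.
\end{proof}

\begin{remark}[Symmetric kernels]
The triangle inequality also fails among symmetric kernels. For $x\le\delta<y$, put $W_\delta(x,y)=W_\delta(y,x)=f\bigl(\frac{y-\delta}{1-\delta}\bigr)$, and let $W_\delta$ vanish elsewhere. This kernel is linear in $f$. Since $H$ is connected and its $2q$ centres form the strictly smaller class, $\delta^{-2q}t_H(W_\delta)\to\nu(f)^{4tq}$ as $\delta\to0$. The violation above therefore persists for small $\delta$.
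\end{remark}

\subsection{The norming members}

Let $\Gamma$ be a finite reflection group, and let $\Gamma_1,\Gamma_2$ be generated by two subsets of its simple reflections. The associated \emph{reflection graph} \cite{CLReflection} has classes $\Gamma/\Gamma_1$ and $\Gamma/\Gamma_2$, and joins $\gamma\Gamma_1$ to $\gamma\Gamma_2$ for each $\gamma\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $H=N_{1,q}$. Let $\sigma$ and $\rho$ be the reflections in the axes through $r_1$ and $\{a_1,b_1\}$, and let $\kappa$ be the exchange of centres. These are the simple reflections of $\Gamma=I_2(q)\times A_1$, the product of the dihedral group of order $2q$ with a group of order $2$. This group is transitive on the edges, on the $q$ roots and on the $2q$ centres. The stabilizers of $r_1$ and $a_1$ thus have orders $4$ and $2$, so they are $\Gamma_1=\langle\sigma,\kappa\rangle$ and $\Gamma_2=\langle\rho\rangle$. The maps $\gamma\Gamma_1\mapsto\gamma r_1$ and $\gamma\Gamma_2\mapsto\gamma a_1$ identify the reflection graph with $H$.

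Now fix kernels $U,V$. A maximizer of $|t_F(U,V)|$ is either empty or seeded. Lemmas~\ref{lem:fold} and~\ref{lem:doubling} therefore give
\begin{equation}\label{eq:two-kernels}
 |t_F(U,V)|\le\max\{|t_H(U)|,|t_H(V)|\}\qquad(F\subseteq H).
\end{equation}
For $0\le\theta\le1$, expanding the product over the edges expresses $t_H(\theta U+(1-\theta)V)$ as a convex combination of the numbers $t_F(U,V)$. Hence the set $\{W:p_H(W)\le1\}$ is convex, and the absolutely homogeneous functional $p_H$ is a seminorm.

Finally, suppose that $t_H(W)=0$, and let $X,Y\subseteq[0,1]$ have positive measure. Apply \eqref{eq:two-kernels} with $F$ a single edge, $U=cW$ and $V=1_{X\times Y}$. Every vertex meets an edge outside $F$, so
\[
 c\,|X|^{2q-1}|Y|^{q-1}\left|\int_{X\times Y}W\right|\le1\qquad\text{for all }c>0.
\]
Thus $W$ integrates to zero over every measurable rectangle, and $W=0$ almost everywhere.
\end{proof}

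\section{Wider blocks}\label{sec:wide}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Suppose that $s$ and $m$ are even and $m\ge2s$. The polygon mirrors are defined as before, with $s$ labelled centres at every second corner. For a centre mirror, split the centres of each block in any way into two equal groups and exchange the groups.

The first part of the proof of Lemma~\ref{lem:doubling} gives one centre of $B_1$ degree $m$. If $j\ge1$ centres of $B_1$ have degree $m$, put $\min(j,s/2)$ of them in one group and keep that group in a centre fold. This raises their number to $\min(2j,s)$. Repetition fills $B_1$, and the rest of the lemma is unchanged. In the proof of Theorem~\ref{thm:even}, each $D_i$ now embeds in $K_{2,2s}$, which is a subgraph of $K_{s,m}$ because $s\ge2$ and $m\ge2s$. Both steps then apply with $K_{s,m}$ in place of $K_{2,m}$.

Conversely, suppose that the amalgam is strongly dominating. Its centres, private vertices and roots have degrees $m$, $s$ and $2s$. By Lemma~\ref{lem:odd}, $m$ and $s$ are even. Conlon and Lee \cite[Proposition~2.3]{CLDomination} proved that if a connected bipartite graph satisfies the domination inequalities for all symmetric kernels with values in $[0,1]$, then one of its classes consists entirely of vertices of maximum degree. Roots and private vertices have different degrees, so that class is the set of centres. Hence $m\ge2s$.
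\end{proof}

\section{Further questions}

The mirrors used above come from the symmetries of a cycle. Other highly symmetric base graphs have many mirrors too, which suggests the following question.

\begin{problem}[Other base graphs]
Replace each edge of a graph $G$ by a copy of $K_{s,m}$ whose roots are the ends of that edge and lie in the part of size $m$. For which $G$, $s$ and $m$ is the result strongly dominating?
\end{problem}

\appendix
\section{The Schatten comparison}\label{app:schatten}

Let $B$ be a graph with at least one edge and two non-adjacent roots, and let $C_q(B)$ consist of $q$ copies of $B$ glued root to root around a cycle. For $S\subseteq B$ and a symmetric kernel $W$, the density of $S$ as a function of the two root variables is the kernel of an operator $\mathsf T_S$ on $L^2([0,1])$. Chen's local condition at the exponent $p$ is
\begin{equation}\label{eq:local}
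 \|\mathsf T_S\|_{S_p}\le\|\mathsf T_B\|_{S_p}^{e(S)/e(B)}
 \qquad\text{for all $S\subseteq B$ and all symmetric $W$},
\end{equation}
where $\|\cdot\|_{S_p}$ is the Schatten norm and both sides are $1$ for $S=\varnothing$.

We use three standard facts \cite{Simon}. The trace of a product of at least two operators with bounded kernels is the cyclic integral of those kernels. Also,
\[
 \|\mathsf X\mathsf Y^*\|_{S_p}^2\le\|\mathsf X\mathsf X^*\|_{S_p}\|\mathsf Y\mathsf Y^*\|_{S_p},
 \qquad
 |\tr(\mathsf T_1\cdots\mathsf T_q)|\le\prod_{i=1}^q\|\mathsf T_i\|_{S_q}.
\]

The estimates from which \cite{Chen} deduces the parity theorem now follow from it.

\begin{corollary}[Local certificates {\cite[Theorems~3.4 and~4.7]{Chen}}]
For $B=\mathcal B_m$ with $m$ even, $\mathsf T_B$ is positive semidefinite and \eqref{eq:local} holds for every integer $p\ge2$.
\end{corollary}

\begin{proof}
Divide the block into two halves meeting in the centres, each with one root. Then $\mathsf T_S=\mathsf X\mathsf Y^*$, where the kernels of $\mathsf X$ and $\mathsf Y$ are the densities of the two halves of $S$ as functions of the root and the two centres. The folds $S^\pm\subseteq B$ satisfy $\mathsf T_{S^+}=\mathsf X\mathsf X^*$ and $\mathsf T_{S^-}=\mathsf Y\mathsf Y^*$. These operators are positive semidefinite, as is $\mathsf T_B=\mathsf T_{B^+}$. Theorem~\ref{thm:even} gives
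\[
 \|\mathsf T_{S^\pm}\|_{S_p}^p=t_{C_p(S^\pm)}(W)
 \le t_{C_p(B)}(W)^{e(S^\pm)/e(B)}
 =\|\mathsf T_B\|_{S_p}^{p\,e(S^\pm)/e(B)}.
\]
Multiply the two bounds and use $e(S^+)+e(S^-)=2e(S)$.
\end{proof}

For completeness we include the general link between the local and global statements. Its short proof is Chen's.

\begin{proposition}[Transfer criterion {\cite[Theorem~1.1]{Chen}}]
Suppose that an automorphism $\phi$ of $B$ exchanges the roots, and let $q\ge2$. For even $q$, the graph $C_q(B)$ is strongly dominating if and only if \eqref{eq:local} holds with $p=q$. For odd $q$, that condition is sufficient provided $\mathsf T_B$ is always positive semidefinite.
\end{proposition}

\begin{proof}
We have $\mathsf T_{\phi(S)}=\mathsf T_S^*$, so $\mathsf T_B$ is self-adjoint. In both cases it follows that $t_{C_q(B)}(W)=\|\mathsf T_B\|_{S_q}^q$. If $F$ meets the blocks in $S_1,\ldots,S_q$, then \eqref{eq:local} gives
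\[
 |t_F(W)|=|\tr(\mathsf T_{S_1}\cdots\mathsf T_{S_q})|
 \le\|\mathsf T_B\|_{S_q}^{e(F)/e(B)}=p_{C_q(B)}(W)^{e(F)}.
\]
Conversely, for even $q$, the subgraph alternating between $S$ and $\phi(S)$ has $qe(S)$ edges and density $\|\mathsf T_S\|_{S_q}^q$. Its domination inequality is \eqref{eq:local}.
\end{proof}

\end{document}
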